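\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\Lin}{\mathbb L}
\newcommand{\Isom}{\mathsf{Isom}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Ort}{\mathsf{O}}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Tameness of complete flat manifolds]{Topological tameness of complete flat pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete flat Lorentzian manifold of any dimension is topologically tame if its fundamental group is finitely generated. More generally, this statement holds in signature $(p,q)$, $p\ge q$, if and only if $q\le1$ or $p+q\le5$. In these signatures, a manifold whose group is not virtually solvable fibers over a $3$-dimensional Margulis orbifold. The tools are the convergence dynamics of Lorentzian isometries, integral estimates for Margulis invariants, and equivariant $3$-manifold topology.
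\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=\R^{p,q}$ with $p\ge q$. A \emph{complete flat manifold of signature $(p,q)$} is a quotient $M=V/\Gamma$, where $\Gamma$ is a discrete group of affine isometries acting freely and properly. A manifold is \emph{tame} if it is homeomorphic to the interior of a compact manifold with possibly empty boundary. The fundamental group of a tame manifold is finitely generated, and the tameness problem asks for the converse. For hyperbolic $3$-manifolds this is Marden's conjecture, proved by Agol \cite{Agol} and Calegari--Gabai \cite{CaGa}.

For flat manifolds with $q=0$, tameness follows from Bieberbach's theorems. In signature $(2,1)$, Margulis \cite{Mar} found proper actions of nonabelian free groups. By Fried--Goldman \cite{FG} and Mess \cite{Mess}, every other example in that signature has virtually solvable group. The tameness of these \emph{Margulis spacetimes} was proved by Choi--Goldman \cite{CG} and by Danciger--Gu\'eritaud--Kassel \cite{DGK} in the absence of parabolics, and by Choi--Drumm--Goldman \cite{CDG} in general.

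In higher dimensions, most work has concerned closed manifolds or the Zariski closure of $\Gamma$. See Goldman--Kamishima \cite{GK}, Grunewald--Margulis \cite{GM}, Abels--Margulis--Soifer \cite{AMS} and Tomanov \cite{Tom}. Gichev--Morozov \cite{GiMo} described the strictly causal Lorentzian examples, whose groups are virtually abelian. We solve the tameness problem in every signature.

\begin{thm}\label{thm:A}
Let $p\ge q\ge0$. The following are equivalent.
\begin{itemize}
\item Every complete flat manifold of signature $(p,q)$ with finitely generated fundamental group is tame.
\item $q\le1$ or $p+q\le5$.
\end{itemize}
\end{thm}

The counterexamples in the other signatures follow easily from known results. The content of the theorem is its positive part, which rests on the following reduction to dimension three.

\begin{thm}\label{thm:B}
Suppose that $q\le1$ or $p+q\le5$. Let $V/\Gamma$ be a complete flat manifold of signature $(p,q)$, with $\Gamma$ finitely generated and not virtually solvable. Then there is an orthogonal decomposition $V=W\oplus E$ such that:
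\begin{itemize}
\item $\Gamma\subset\Isom(W)\times\Isom(E)$;
\item $W$ has signature $(2,1)$ or $(1,2)$, and $E$ is definite or has signature $(1,1)$;
\item the image $\Gamma_W$ of $\Gamma$ in $\Isom(W)$ acts properly on $W$.
\end{itemize}
\end{thm}

Thus $V/\Gamma$ fibers over the $3$-orbifold $W/\Gamma_W$. The last item is the main point, since a proper action on a product need not be proper on either factor. Here $\Gamma$ may have parabolic elements, and its linear part on $E$ may be dense in a compact group.

In \S\ref{sec:aff} we discuss Lorentzian isometries and define \emph{recurrence}, a quantitative failure of properness. In \S\ref{sec:dyn} we show that a group of isometries of $\R^{k,1}$ with finitely generated, discrete, Zariski dense linear part is recurrent, unless $k=2$ and the action is proper. In \S\ref{sec:lin} we find the decomposition $V=W\oplus E$. In \S\ref{sec:proper} we show that the action on $E$ cannot compensate for recurrence on $W$, and we deduce Theorem \ref{thm:B}. In \S\ref{sec:tame} we prove Theorem \ref{thm:A}, using the $3$-dimensional theorem of \cite{CG,DGK,CDG}.

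Several ingredients have precedents. That the groups of \S\ref{sec:dyn} do not act properly when $k\ge3$ is a case of \cite{AMS}. That they do not act properly when $k=2$ and the Margulis invariants have both signs is due to Margulis \cite{Mar}. We need the stronger conclusion of recurrence. Integrating the translational part along geodesics is the method of Labourie \cite{Lab} and Goldman--Labourie--Margulis \cite{GLM}. It was extended to cusps in \cite{CDG}, whose properness criterion is closely related to \S\ref{sub:pos}. The commutator estimate in \S\ref{sec:proper} is the one behind Bieberbach's theorems.

We do not treat general affine manifolds that carry no parallel metric. We also do not decide whether finite homotopy type implies tameness in the remaining signatures.

\section*{Notation and terminology}

We identify a vector space with its affine space, and write $\Lin(g)$ for the linear part of an affine map $g$. The zero space counts as definite. Given an auxiliary Euclidean norm, put
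\[\delta(g)=\min_x\,(|x|+|gx|).\]
Then $\delta(g^{-1})=\delta(g)$. A group acts \emph{properly}, that is, properly discontinuously, if and only if each set $\{\delta\le R\}$ in it is finite. If $\delta(g_j)$ is bounded and $a,b$ are fixed, then $\delta(ag_jb)$ is bounded.

\section{Affine Lorentzian geometry}\label{sec:aff}

Let $W=\R^{k,1}$, $k\ge2$, and $G_W=\SO(k,1)^o\ltimes W$. Let $\bH\subset W$ be the hyperboloid model of hyperbolic space, so that $\partial\bH$ is the set of null lines. A point $x\in\bH$ gives a Euclidean norm $|\cdot|_x$ on $W$, by changing the sign of the form on $\R x$. We fix $o\in\bH$ and write $|\cdot|=|\cdot|_o$. The group $G_W$ acts on $\bH\cup\partial\bH$ through $\Lin$.

For $r\in\partial\bH$, the space $N_r=r^\perp/r$ is Euclidean. Its unit sphere is equivariantly identified with the sphere of tangent directions to $\partial\bH$ at $r$. For $a\ne r$ we identify $N_r$ with $N_a$ by the isometries
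\begin{equation}\label{eq:N}
N_r\cong(a\oplus r)^\perp\cong N_a .
\end{equation}

\subsection{Hyperbolic isometries}
An element $h\in G_W$ is \emph{hyperbolic} if $\Lin(h)$ has null eigenlines $a(h)$ and $r(h)$ with eigenvalues $\lambda>1$ and $\lambda^{-1}$. Put $W^0(h)=(a(h)\oplus r(h))^\perp$. Then $h$ preserves a unique affine subspace $X(h)$ parallel to $W^0(h)$, and acts on it as a Euclidean isometry. So there are $x\in X(h)$ and a unique $v(h)\in W^0(h)$ with
\[hx=x+v(h),\qquad \Lin(h)v(h)=v(h).\]
We also regard $v(h)$ as an element of $N_{a(h)}$. Note that $v(ghg^{-1})=\Lin(g)v(h)$.

Suppose that $k=2$, and orient $W$. Each oriented geodesic of $\bH$ has a unit normal $w\in W$, which changes sign with the orientation of the geodesic. Geodesics with the same forward endpoint $a$ have normals congruent modulo $a$, and this orients $N_a$. Let $w_h$ be the normal to the axis of $\Lin(h)$. The \emph{Margulis invariant} of $h$ is
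\[\alpha(h)=\la v(h),w_h\ra=\la hz-z,w_h\ra\quad\text{for every }z\in W.\]

\subsection{Sequences of isometries}
A sequence $g_j$ in $G_W$ has \emph{attractor} $a\in\partial\bH$ and \emph{repeller} $r\in\partial\bH$ if $g_jo\to a$ and $g_j^{-1}o\to r$. In that case $g_j\to a$ locally uniformly on $(\bH\cup\partial\bH)-\{r\}$. Every sequence with unbounded linear parts has such a subsequence.

\begin{lem}\label{lem:prod}
Suppose that $g_j$ has attractor $a$ and repeller $r$, and that $h_j$ has attractor $a'\ne r$ and repeller $r'$. Then $g_jh_j$ has attractor $a$ and repeller $r'$. If $\delta(g_j)$ and $\delta(h_j)$ are bounded, then so is $\delta(g_jh_j)$.
\end{lem}

\begin{proof}
The first statement follows from the locally uniform convergence. Let $r_j$ and $a'_j$ be the endpoints of the rays from $o$ through $g_j^{-1}o$ and $h_jo$. Then $\Lin(g_j)$ does not increase norms on $r_j^\perp$, and $\Lin(h_j)^{-1}$ does not increase norms on $(a'_j)^\perp$. These hyperplanes converge to the distinct hyperplanes $r^\perp$ and $(a')^\perp$.

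Choose $x_j,y_j$ so that $x_j$, $g_jx_j$, $y_j$ and $h_jy_j$ are bounded. By transversality there is a bounded sequence
\[z_j\in(x_j+r_j^\perp)\cap\big(h_jy_j+(a'_j)^\perp\big).\]
Both $g_jz_j$ and $h_j^{-1}z_j$ are bounded, and $g_jh_j$ sends the second to the first.
\end{proof}

\subsection{Recurrence}

\begin{defn}\label{def:rec}
A subgroup $\Delta\subset G_W$ is \emph{recurrent} if there are a finite set $S\subset\Delta$ and a constant $C$ with the following property. For each $n$ there are $x_0=1,x_1,\dots,x_n\in\Delta$ such that
\begin{itemize}
\item $x_{i-1}^{-1}x_i\in S$ for all $i$,
\item the linear parts $\Lin(x_i)$ are pairwise distinct, and
\item $\delta(x_i^{-1}x_j)\le C$ for all $i,j$.
\end{itemize}
\end{defn}

For example, suppose that $h\in\Delta$ has a fixed point and that $\Lin(h)$ has infinite order. Then $\Delta$ is recurrent, as we can take $x_i=h^i$.

\section{Dynamics and hyperbolic geometry}\label{sec:dyn}

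In this section, $\Delta$ is a subgroup of $G_W$ such that $\Lin(\Delta)$ is finitely generated, discrete, torsion-free and Zariski dense. Let $\Lambda\subset\partial\bH$ be its limit set. Our goal is the following dichotomy.

\begin{prop}\label{prop:dich}
Either $\Delta$ is recurrent, or $k=2$ and $\Delta$ acts properly on $W$.
\end{prop}

\subsection{Keeping a null line bounded}

\begin{lem}\label{lem:steer}
Suppose that for every $r\in\Lambda$ and every nonzero $\nu\in N_r$ there is a hyperbolic $h\in\Delta$ with $a(h)\ne r$ and $\la\nu,v(h)\ra>0$, under the identification \eqref{eq:N}. Then $\Delta$ is recurrent.
\end{lem}

\begin{proof}
By compactness, there are $c>0$ and a finite set $\mathcal H$ of hyperbolic elements such that each pair $(r,\nu)$ admits $h\in\mathcal H$ with
\begin{equation}\label{eq:choice}
\operatorname{dist}(r,a(h))\ge c,\qquad\la\nu,v(h)\ra\ge c\|\nu\|.
\end{equation}
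Here $\|\cdot\|$ denotes the length for the Lorentzian form. Let $\lambda>1$ be the least of the top eigenvalues of the elements of $\mathcal H$.

An affine line $\ell$ with direction $r\in\Lambda$ has a point $p(\ell)$ nearest to the origin. Write $p(\ell)=\nu+te$, where $\nu\in r^\perp\cap o^\perp\cong N_r$ and $e$ is a Euclidean unit normal to $r^\perp$. Choose $h$ as in \eqref{eq:choice}, and put $v=v(h)$. We estimate the coordinates $(\nu',t')$ of the line $h^{-m}\ell$, with constants independent of $m$ and $\ell$.

The line $\ell$ is uniformly transverse to the hyperplane $X(h)+a(h)$. It meets this hyperplane at a point $z^0+z^+$ with $z^0\in X(h)$ and $z^+\in a(h)$. Let $\nu^0\in W^0(h)$ represent the image of $\nu$ in $N_{a(h)}$. Then
\[z^0=\nu^0+O(1+|t|),\qquad z^+=O(1+\|\nu\|+|t|).\]
Fix $x\in X(h)$ with $hx=x+v$. We have $h^{-m}z^0=x+\xi$, where
\[\xi=\Lin(h)^{-m}(z^0-x-mv)\in W^0(h)\subset r(h)^\perp\]
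and $\|\xi\|\le\|\nu^0-mv\|+O(1+|t|)$. The line $h^{-m}\ell$ passes within $\lambda^{-m}|z^+|$ of $x+\xi$, and its direction is within $O(\lambda^{-m})$ of $r(h)$. Hence, for some $C$,
\begin{align*}
\|\nu'\|&\le\|\nu^0-mv\|+C(1+|t|)+C\lambda^{-m}(m+\|\nu\|+|t|),\\
|t'|&\le C+C\lambda^{-m}(m+\|\nu\|+|t|).
\end{align*}
If $\|\nu\|\ge m^2$, then \eqref{eq:choice} gives $\|\nu^0-mv\|\le\|\nu\|-cm+O(1)$. Otherwise $\|\nu^0-mv\|\le m^2+O(m)$. So for large $m$, the conditions
\[\|\nu\|\le m^3,\qquad|t|\le2C\]
pass from $\ell$ to $h^{-m}\ell$. Since $\operatorname{dist}(r,a(h))\ge c$, the map $h^{-m}$ also multiplies Euclidean lengths along $\ell$ by at least $2$ when $m$ is large. Fix such an $m$.

Start from a line $\ell_0$ through the origin with direction in $\Lambda$, and iterate. We obtain elements $x_i=h_1^m\cdots h_i^m$, with $h_i\in\mathcal H$, and lines $\ell_i=x_i^{-1}\ell_0$ with $p(\ell_i)$ bounded. For $i<j$, the map $x_i^{-1}x_j\colon\ell_j\to\ell_i$ is a strict contraction, so $\Lin(x_i)\ne\Lin(x_j)$. Each map $h_i^m\colon\ell_i\to\ell_{i-1}$ has Lipschitz constant at most $1/2$, and sends $p(\ell_i)$ within a bounded distance of $p(\ell_{i-1})$. Summing a geometric series, we find that $x_i^{-1}x_j\,p(\ell_j)$ is bounded independently of $i<j$.
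\end{proof}

\subsection{Reduction to positive Margulis invariants}\label{sub:red}
If some hyperbolic $h\in\Delta$ has $v(h)=0$, then $h$ has a fixed point and $\Delta$ is recurrent. So assume that $v(h)\ne0$ for all hyperbolic $h$.

Suppose that $k\ge3$. A Zariski dense discrete subgroup of $\SO(k,1)^o$ then acts minimally on the space of oriented conformal frames of $\partial\bH$ based at its limit set. This follows from Guivarc'h--Raugi \cite[Theorem 2]{GR}; see \cite[\S3]{MaSch}. Hence, as $h$ ranges over one hyperbolic conjugacy class, the pairs $(a(h),v(h)/\|v(h)\|)$ are dense in the unit sphere bundle of $N$ over $\Lambda$. Lemma \ref{lem:steer} applies, and Proposition \ref{prop:dich} holds for $k\ge3$.

Suppose that $k=2$. If $\alpha$ takes both signs, Lemma \ref{lem:steer} applies again. Indeed $N_r$ is a line, and we can conjugate an element of the required sign so that $a(h)\ne r$. This case includes every $\Delta$ that contains a translation $\tau\ne0$. To see this, choose a hyperbolic $h$ with $\la\tau,w_h\ra\ne0$, and note that $\alpha(\tau^mh)=\alpha(h)+m\la\tau,w_h\ra$.

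After changing the orientation if necessary, we may therefore assume that
\begin{itemize}
\item $k=2$ and $\Lin|\Delta$ is injective,
\item $\alpha(h)>0$ for every hyperbolic $h\in\Delta$, and
\item no element of $\Delta$ with parabolic linear part has a fixed point in $W$.
\end{itemize}

\subsection{Positive Margulis invariants}\label{sub:pos}
Let $\cC\subset\bH$ be the convex hull of $\Lambda$. Choose an invariant family of horoballs in $\cC$, one at each parabolic point, at mutual distance at least $1$. Let $\cC_0$ be the complement in $\cC$ of their interiors. Since $\Lin(\Delta)$ is finitely generated, $\cC_0/\Delta$ is compact. We may assume that $o\in\cC_0$.

Normalize a horoball to be $\{y\ge1\}$ in the upper half-plane. Its stabilizer lies in a unipotent one-parameter subgroup $\{\pi^s\}$ of $G_W$, acting on the half-plane by $z\mapsto z+s$. Using a partition of unity, choose a smooth $\Delta$-equivariant map $Z\colon\bH\to W$ such that
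\[Z(s+iy)=\pi^s(0)\]
on one horoball from each orbit.

For a geodesic segment $[x,y]$ with normal $w$, put
\[D(x,y)=\la Z(y)-Z(x),w\ra.\]
This quantity is symmetric, $\Delta$-invariant, and additive under subdivision. If $c(t)$ parametrizes the segment by arclength, we use the null vectors
\[n^\pm(t)=c(t)\pm c'(t)=e^{\pm t}n^\pm(0).\]
An \emph{excursion} is a geodesic segment in one of the horoballs with both ends on its boundary. Its \emph{size} is the horocyclic distance between its ends.

\begin{lem}\label{lem:exc}
Let $c\colon[0,T]\to\bH$ be an excursion of size $s$ from $x$ to $y$. Then
\[D(x,y)=\kappa s^2+O(1),\]
where $\kappa\ne0$ depends only on the cusp. Moreover, the inner products of $Z(y)-Z(x)$ with $n^+(0)$ and with $n^-(T)$ are $O(s)$.
\end{lem}

\begin{proof}
The statement is unchanged by reversing $c$ or applying $\pi^u$. So let $x=i$ and $y=s+i$. The endpoints of the geodesic are $\xi=s/2-\rho$ and $\eta=s/2+\rho$, where $\rho^2=1+s^2/4$.

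Identify $W$ with the real polynomials of degree at most $2$, with the discriminant form, so that $\Lin(\pi^u)$ sends $P(X)$ to $P(X-u)$. Then
\[Z(y)-Z(x)=\int_0^sP(X-u)\,du,\]
where $P=AX^2+BX+C$ is the velocity of $\pi^u(0)$ at $u=0$. If $A=0$, then $P$ is in the image of $d/dX$, and so $\{\pi^u\}$ has a fixed point. Hence $A\ne0$.

We have $w=\pm(X-\xi)(X-\eta)/2\rho$. For all real $\xi,\eta$,
\[\la P,(X-\xi)(X-\eta)\ra=-2\Big(A\xi\eta+B\,\frac{\xi+\eta}2+C\Big).\]
Therefore
\begin{align*}
\mp D(x,y)&=\frac1\rho\int_0^s\Big(A(\xi-u)(\eta-u)+B\big(\tfrac s2-u\big)+C\Big)du\\
&=\frac{-A(s^3/6+s)+Cs}{\rho}=-\frac A3s^2+O(1).
\end{align*}
The vector $n^+(0)$ is a fixed multiple of $(X-\eta)^2/(1+\eta^2)$. So its inner product with $Z(y)-Z(x)$ is a fixed multiple of
\[\frac1{1+\eta^2}\int_0^sP(\eta-u)\,du=O(s).\]
The estimate for $n^-(T)$ is the same, with $(X-\xi)^2/(1+(s-\xi)^2)$ in place of $(X-\eta)^2/(1+\eta^2)$.
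\end{proof}

\begin{lem}\label{lem:seg}
There is a constant $C_0$ with the following property. Let $s\ge1$, and let $[x,y]$ be a segment with ends in $\cC_0$ whose excursions all have size at most $s$. Then:
\begin{itemize}
\item[(a)] there is $z\in W$ with
\[|z-Z(x)-D(x,y)w|_x\le C_0s,\qquad|z-Z(y)|_y\le C_0s;\]
\item[(b)] $D(x,y)\ge-C_0s$.
\end{itemize}
\end{lem}

\begin{proof}
Put $D=D(x,y)$, and let $T$ be the length of the segment.

(a) Write $Z(y)-Z(x)=Dw+\beta n^-(0)+\beta'n^+(T)$. Then
\[-2\beta=\la Z(y)-Z(x),n^+(0)\ra=\int_0^Te^{-t}\la(Z\circ c)'(t),n^+(t)\ra\,dt.\]
In $\cC_0$ the integrand is $O(e^{-t})$, by cocompactness. By Lemma \ref{lem:exc}, an excursion that begins at time $t_0$ contributes $O(se^{-t_0})$. These times are at least $1$ apart, so $\beta=O(s)$. Reversing the segment gives $\beta'=O(s)$. Take $z=Z(y)-\beta'n^+(T)$.

(b) If $T$ is bounded, then so is $D$. We may thus assume that $T$ is large. Translating by $\Delta$, assume that $x$ is within a fixed distance of $o$. Choose $\gamma\in\Delta$ with $\gamma o$ within a fixed distance of $y$. By (a),
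\[z=Dw+O(s),\qquad\gamma^{-1}z=O(s).\]
Since $\Delta$ fixes no point of $\partial\bH$, compactness gives $\epsilon>0$ and a finite set $F\subset\Delta$ with the following property: any $\zeta^+,\zeta^-\in\partial\bH$ admit $g\in F$ with $\operatorname{dist}(\zeta^+,g^{-1}\zeta^-)\ge\epsilon$. Apply this to the directions $\zeta^\pm$ of $\gamma^{\pm1}o$, and put $h=\gamma g$.

For large $T$, the element $h$ is hyperbolic, with fixed points near $\zeta^+$ and $g^{-1}\zeta^-$. Its axis and the geodesic through $x$ and $y$ both pass within a bounded distance of $o$, and their forward endpoints are close. So $w_h$ is bounded and $\la w,w_h\ra\ge1/2$. Since $h^{-1}z=O(s)$,
\[0<\alpha(h)=\la z-h^{-1}z,w_h\ra=D\la w,w_h\ra+O(s).\qedhere\]
\end{proof}

Applying (b) to a single large excursion shows that $\kappa>0$ for every cusp.

\begin{proof}[Conclusion of the proof of Proposition \ref{prop:dich}]
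Under the assumptions of \S\ref{sub:red}, suppose that $\Delta$ does not act properly. Then there are distinct $\gamma_j\in\Delta$ and points $u_j\in W$ with $u_j$ and $\gamma_ju_j$ bounded. The lengths of the segments $[o,\gamma_jo]$ tend to infinity. Their normals $w_j$ satisfy $|w_j|=|\Lin(\gamma_j)^{-1}w_j|=1$. Hence
\[D(o,\gamma_jo)=\la Z(o)-u_j,\Lin(\gamma_j)^{-1}w_j\ra+\la\gamma_ju_j-Z(o),w_j\ra\le C_1\]
for some $C_1>0$.

By Lemma \ref{lem:exc}, we can fix $s\ge1$ so that every excursion of size greater than $s$ has $D>C_1+2C_0s$. Suppose that $[o,\gamma_jo]$ contains $m\ge1$ such excursions. Apply Lemma \ref{lem:seg}(b) to the $m+1$ complementary pieces. We get
\[D(o,\gamma_jo)>m(C_1+2C_0s)-(m+1)C_0s\ge C_1,\]
a contradiction. So all excursions of $[o,\gamma_jo]$ have size at most $s$. By (b) and additivity, every subsegment $[x,y]$ with ends in $\cC_0$ satisfies
\begin{equation}\label{eq:bdd}
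-C_0s\le D(x,y)\le C_1+2C_0s.
\end{equation}

Let $b$ be such that $\cC_0$ lies in the $b$-neighborhood of $\Delta o$. The segment $[o,\gamma_jo]$ meets $\cC_0$ with bounded gaps. Choose points $y_0=o,y_1,\dots,y_n$ of $\cC_0$ in order along it, with consecutive distances greater than $2b$ and bounded independently of $j$. We can arrange that $n\to\infty$ as $j\to\infty$. Choose $x_i\in\Delta$ with $x_0=1$ and $x_io$ within distance $b$ of $y_i$.

The $x_i$ have distinct linear parts, and the elements $x_{i-1}^{-1}x_i$ lie in a fixed finite set. For $i<l$, Lemma \ref{lem:seg}(a) and \eqref{eq:bdd}, applied to $[y_i,y_l]$, give a point $z$ with $x_i^{-1}z$ and $x_l^{-1}z$ uniformly bounded. Thus $\Delta$ is recurrent.
\end{proof}

\section{The linear holonomy}\label{sec:lin}

\begin{prop}\label{prop:split}
Let $V$ and $\Gamma$ be as in Theorem \ref{thm:B}. Then $\Lin(\Gamma)$ preserves an orthogonal decomposition $V=W\oplus E$ with the following properties.
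\begin{itemize}
\item Up to the sign of the form, $W\cong\R^{k,1}$ with $k\ge2$.
\item $E$ is definite or has signature $(1,1)$.
\item The image of $\Gamma$ in $\Ort(W)$ is discrete, and its Zariski closure contains $\SO(W)^o$.
\end{itemize}
\end{prop}

The proof occupies this section. Let $G$ be the Zariski closure of $\Lin(\Gamma)$, and let $G^o$ be its identity component as a Lie group. Let $H$ be the last term of the derived series of $G^o$. Then $H$ is perfect and normal in $G$, and its radical $U$ is unipotent. A sufficiently deep term $\Gamma'$ of the derived series of $\Gamma\cap\Lin^{-1}(G^o)$ has linear part Zariski dense in $H$. We take its depth to be at least $2$.

Let $S$ be the product of the noncompact simple factors of a Levi subgroup of $H$. If $S$ were trivial, $\Gamma$ would be a discrete subgroup of an amenable Lie group. It would then be virtually solvable, by the Tits alternative. So $S\ne1$.

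Let $A$ be a maximal split torus of $S$. Its nonzero weights on $V$ come in opposite pairs, and the positive weight spaces, for any ordering, span an isotropic subspace. So the number of positive weights, counted with multiplicity, lies between $1$ and $q\le2$.

\subsection{Two positive weights are impossible}
This step is the sign argument of \cite{Mar,AMS}. We give it because $H$ need not be all of $\SO(3,2)^o$.

Suppose that there are two positive weights, so that $q=2$. The Jordan projections of a Zariski dense subgroup of a semisimple group span a closed cone with nonempty interior \cite{Ben}. Applying this to $H/U$, we find $\gamma\in\Gamma'$ such that $\Lin(\gamma)$ has two eigenvalues of modulus greater than $1$ and two of modulus less than $1$. If $p=2$, then $\gamma$ has a fixed point, which is impossible. So $p=3$.

The expanding subspace $F$ of $\Lin(\gamma)$ is an isotropic plane. The fifth eigenvalue is $1$, because the determinant is $1$. Thus $\gamma$ translates an invariant line by a nonzero vector $v\in F^\perp-F$.

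The restricted root system of $S$ has rank at most $2$. It is not of type $A_2$, since $\mathfrak{sl}(3,\R)$ does not embed in $\mathfrak{so}(3,2)$. So its Weyl group contains $-1$. Hence the hyperbolic part of $\Lin(\gamma)$ is conjugate to its inverse in $H$, and some element of $H$ carries $F$ to a plane that meets $F$ trivially. By Zariski density there is $g\in\Gamma'$ such that $F'=\Lin(g)F$ satisfies $F\cap F'=0$. The space $F\oplus F'$ is nondegenerate, because a null vector orthogonal to both planes would lie in both. Let $w$ span its orthogonal complement.

Put $\eta=g\gamma g^{-1}$ and $v'=\Lin(g)v$. We claim that
\begin{equation}\label{eq:par}
v-v'\in F\oplus F'.
\end{equation}
Let $\sigma$ be the isometry that fixes $w$ and exchanges dual bases of $F$ and $F'$. It has determinant $(-1)^2=1$. So $\sigma\Lin(g)$ has determinant $1$ and preserves $F$. Its actions on $F$ and $V/F^\perp$ are dual, so it acts trivially on $F^\perp/F$. Thus $\sigma v'\equiv v$ modulo $F$. It follows that $\la v',w\ra=\la v,w\ra$, which is \eqref{eq:par}.

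Choose points $x$ and $x'$ on the invariant lines of $\gamma$ and $\eta$. Sliding $x$ along its line, we may assume that $x-x'\in F\oplus F'$. By \eqref{eq:par},
\[\gamma^nx-\eta^nx'=f'_n-f_n\]
with $f_n\in F$ and $f'_n\in F'$ of size $O(n)$. Therefore
\[\gamma^n\big(x+\Lin(\gamma)^{-n}f_n\big)=\eta^n\big(x'+\Lin(\eta)^{-n}f'_n\big),\]
and both arguments are bounded. So $\delta(\eta^{-n}\gamma^n)$ is bounded. By properness, $\gamma^n=\eta^n$ for some $n>0$. This contradicts $F\ne F'$.

\subsection{One positive weight}
Now $S$ is simple of real rank one. Let $E$ be the space of $S$-fixed vectors, and let $W$ be the sum of the nontrivial irreducible $S$-submodules. Then $V=W\oplus E$ is an orthogonal decomposition. Every nontrivial submodule has a positive weight, so $W$ is irreducible.

We claim that $W\cong\R^{k,1}$ up to sign, with $S=\SO(W)^o$. If $q=1$, this holds because the only connected irreducible subgroup of $\Ort(k,1)$ is $\SO(k,1)^o$; see \cite{DO}. If $q=2$, the Lie algebra of $S$ is a rank one simple subalgebra of $\mathfrak{so}(3,2)$, so it is $\mathfrak{sl}(2,\R)$ or $\mathfrak{so}(3,1)$. Their irreducible modules with a single positive weight are $\R^2$, $\R^{2,1}$ and $\R^{3,1}$. The first has no invariant symmetric form, and the forms on the other two are unique up to scale. The claim follows. In both cases $E$ is definite or has signature $(1,1)$.

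Next we show that $U=1$. Suppose not. The space $V^U$ of fixed vectors is degenerate, since otherwise $U$ would fix a nonzero vector in its orthogonal complement. So $I=V^U\cap(V^U)^\perp$ is nonzero, isotropic and $G$-invariant. It is $S$-invariant and does not contain $W$, so it lies in $E$. Hence $V=\R^{3,2}$, $\dim W=3$, and $I$ is a null line.

The image of $U$ in $\Ort(I^\perp/I)$ is unipotent and normalized by $S$, so it is trivial. Thus $U$ lies in the unipotent radical of the stabilizer of $I$. That radical is isomorphic to $W$ as an $S$-module, so it equals $U$. Consequently $H$ contains a maximal unipotent subgroup of $\SO(3,2)$, and in particular an element with a single Jordan block.

By Zariski density, $\Lin(\gamma)-1$ has rank at least $4$ for some $\gamma\in\Gamma'$. The affine group of the line $V/I^\perp$ is metabelian, so $\gamma$ acts trivially on that line. Hence the image of $\Lin(\gamma)-1$ is exactly $I^\perp$, and it contains $\gamma(0)$. So $\gamma$ has a fixed point, a contradiction.

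Thus $H$ is semisimple and $S$ is normal in $G$. It follows that $\Lin(\Gamma)$ preserves $W$ and $E$.

\subsection{Discreteness}
We use Auslander's theorem \cite[Theorem 8.24]{Rag}: if $R$ is a closed connected solvable normal subgroup of a Lie group, then the image modulo $R$ of a discrete subgroup has a closure with solvable identity component. The quotient of $\Isom(W)\times\Isom(E)$ by its radical is the product of $\Ort(W)$ and a compact group. So the closure of the image of $\Gamma$ in $\Ort(W)$ has a solvable Lie algebra. By Zariski density this algebra is an ideal of $\mathfrak{so}(W)$, and so it is zero. This proves Proposition \ref{prop:split}.\qed

\section{$\Gamma_W$ acts properly on $W$}\label{sec:proper}

Let $V=W\oplus E$ be as in Proposition \ref{prop:split}. Properness of $\Gamma_W$ can be checked on a subgroup of finite index. By Selberg's lemma, we may therefore assume that $\Gamma_W\subset G_W$ and that $\Lin(\Gamma_W)$ is torsion-free. Theorem \ref{thm:B} then follows from Proposition \ref{prop:dich} and the next result.

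\begin{prop}\label{prop:norec}
$\Gamma_W$ is not recurrent.
\end{prop}

\begin{proof}
Suppose that it is. Lift the finite set of Definition \ref{def:rec} to $\Gamma$, and lift $x_0,\dots,x_n$ as products of these lifts.

We first choose, for each $n$, one element $y_n=x_i^{-1}x_j$. If $E$ has signature $(1,1)$, we ask only that the linear parts of the $y_n$ on $W$ tend to infinity. This is possible because $\Lin(\Gamma_W)$ is discrete.

Suppose that $E$ is definite. For some $c>0$, we can cover $\Ort(E)$ by at most $\sqrt n$ sets of diameter $O(n^{-c})$. One of these sets contains the rotational parts of at least $\sqrt n$ of the $x_i$. By discreteness, we can choose $x_i$ and $x_j$ among these so that the linear parts of the $y_n$ on $W$ tend to infinity. On $E$ we then have $y_n(e)=R_ne+t_n$, with
\begin{equation}\label{eq:small}
R_n-1=O(n^{-c}),\qquad t_n=O(n).
\end{equation}

In both cases, pass to a subsequence so that $y_n$ has an attractor $a$ and a repeller $r$ on $W$. They may be equal. By Zariski density, there are $g_1,\dots,g_4\in\Gamma$ such that the four sets $g_i\{a,r\}$ are pairwise disjoint. Put $s_i=g_iy_ng_i^{-1}$. For a nontrivial reduced word $\omega$ in two letters, put
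\[\omega_n=\omega(s_1s_2,\,s_3s_4).\]
This is a product of a fixed number of factors $s_i^{\pm1}$, in which consecutive factors have different indices. By Lemma \ref{lem:prod} and induction, the action of $\omega_n$ on $W$ has bounded $\delta$, and its linear part tends to infinity.

Take $\omega$ in the $d$-th derived subgroup of the free group. If $E$ has signature $(1,1)$, then $\Isom(E)$ is solvable, so $\omega_n$ acts trivially on $E$ for large $d$.

If $E$ is definite, consider isometries $P(e)=Re+t$ and $P'(e)=R'e+t'$. Suppose that $R-1$ and $R'-1$ are $O(\epsilon)$, with $\epsilon\le1$, and that $t$ and $t'$ are $O(T)$. Then
\[PP'(0)-P'P(0)=(R-1)t'-(R'-1)t=O(\epsilon T).\]
So their commutator $(P'P)^{-1}PP'$ has rotational part $1+O(\epsilon)$ and translational part $O(\epsilon T)$. Such bounds persist under inverses and under products of boundedly many elements. By \eqref{eq:small} and induction on $d$, the translational part of $\omega_n$ on $E$ is $O(n^{1-cd})$. It is bounded once $d\ge1/c$.

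In both cases $\delta(\omega_n)$ is bounded on $V$, and infinitely many of the $\omega_n$ are distinct. This contradicts the properness of $\Gamma$.
\end{proof}

\section{Tameness}\label{sec:tame}

\subsection{Virtually solvable groups}
The following statement needs no metric. The group $H$ in its proof is a variant of the crystallographic hull of \cite{FG}.

\begin{prop}\label{prop:solv}
Let $\Gamma$ be a virtually solvable group of affine maps acting freely and properly on $V$. Then $V/\Gamma$ is tame.
\end{prop}

\begin{proof}
Let $G$ be the Zariski closure of $\Gamma$ in the affine group, and put $\Gamma^o=\Gamma\cap G^o$. The group $N=[G^o,G^o]$ is unipotent. Its discrete subgroup $\Gamma\cap N$ contains $[\Gamma^o,\Gamma^o]$, so it is Zariski dense and hence cocompact \cite[Theorem 2.1]{Rag}.

The abelian group $G^o/N$ is semialgebraically isomorphic to $T\times\R_{>0}^a\times\R^b$, with $T$ a compact torus. Forgetting $T$ and taking logarithms gives a surjective homomorphism $\theta\colon G^o\to\R^{a+b}$. It is definable in the real exponential field, which is o-minimal \cite{Wil}. The kernel of $\theta$ is normal in $G$, and $\Gamma$ meets it cocompactly. So $\theta(\Gamma^o)$ is discrete.

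Let $H_0$ be the preimage of the real span of $\theta(\Gamma^o)$. It is normalized by $\Gamma$. The group $H=\Gamma H_0$ is a finite union of cosets of $H_0$, so it is closed and definable. It contains $\Gamma$ cocompactly, and therefore it acts properly on $V$ as a Lie group. Define
\[\rho(x)=\min_{h\in H}|hx|.\]
Near each point the minimum can be taken over a compact subset of $H$, so $\rho$ is locally Lipschitz. It is definable, and it descends to a proper function on $V/\Gamma$.

A definable locally Lipschitz function has finitely many Clarke critical values \cite{BDLS}. Let $c$ exceed all of them. Near each point with $\rho\ge c$, there is a constant vector field along which $\rho$ increases at a definite rate. This condition on the vector field is convex. So a partition of unity gives such a field on a neighborhood of $\{\rho\ge c\}$ in $V/\Gamma$. Its flow shows that $\{\rho\le c\}$ is a compact topological manifold with boundary, and that $\{\rho\ge c\}$ is homeomorphic to $\{\rho=c\}\times[c,\infty)$.
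\end{proof}

\subsection{The base orbifold}
Let $\Gamma$ be as in Theorem \ref{thm:B}. Its image $\Gamma_W$ may have torsion, so we need an equivariant form of $3$-dimensional tameness.

\begin{lem}\label{lem:base}
There is a smooth $\Gamma_W$-invariant function $\phi\colon W\to[0,\infty)$ that is proper on $W/\Gamma_W$ and has a bounded set of critical values.
\end{lem}

\begin{proof}
Let $\Delta\subset\Gamma_W\cap G_W$ be a torsion-free normal subgroup of finite index in $\Gamma_W$. It is free of finite rank at least $2$ by \cite{FG,Mess}. By \cite{CG,DGK,CDG}, the manifold $Y=W/\Delta$ is diffeomorphic to the interior of a handlebody. Write $Y=Y_0\cup(\Sigma\times[0,\infty))$, where $Y_0$ is compact and $\Sigma$ is a closed surface of genus at least $2$. The finite group $F=\Gamma_W/\Delta$ acts smoothly on $Y$.

We use three results of $3$-manifold topology.
\begin{itemize}
\item[(i)] A closed incompressible surface in $\Sigma\times\R$ is isotopic to a fiber, and two disjoint ones cobound a product \cite{Wal}.
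\item[(ii)] In a compact, orientable, irreducible Riemannian $3$-manifold with convex boundary, a two-sided incompressible closed surface is homotopic to a surface of least area. The latter is embedded or double covers a one-sided surface. Two embedded least area surfaces that are homotopic to disjoint ones are equal or disjoint \cite{FHS}.
\item[(iii)] A smooth action of a finite group on $\Sigma\times[0,1]$ preserves a product structure \cite[Theorem 8.1]{MeSc}.
\end{itemize}

We claim that outside any compact set there is an $F$-invariant surface isotopic to a fiber. Enlarge the compact set to a connected invariant compact submanifold $K$, with connected complement and with $Y_0$ in its interior. Take a fiber $\Sigma_t$ beyond $K$. It is incompressible in $Y-K$, and therefore so are its $F$-translates. Each translate can be pushed arbitrarily far into the end. So by (i) it is isotopic to $\Sigma_t$ in $Y-K$.

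Choose a larger submanifold $K'$ with the same properties as $K$, containing these isotopies in its interior. Put $J=K'-\operatorname{int}K$. A sphere in the interior of $J$ bounds a ball in $\Sigma\times(0,\infty)$, and this ball misses the connected sets $K$ and $Y-K'$. So $J$ is irreducible.

Give $J$ an invariant metric with convex boundary, and take a least area surface homotopic to $\Sigma_t$. It is embedded, since a double cover would be zero in $H_2(\Sigma\times\R;\mathbb Z/2)$. By (ii), its $F$-translates are equal or disjoint. They are all parallel, so the outermost one is invariant. This proves the claim.

We obtain a sequence of disjoint invariant surfaces that exits the end. By (i) and (iii), the region between two consecutive ones is an equivariant product. The group $F$ acts trivially on the interval factor, because it preserves both boundary components. Joining the height functions along invariant collars, and extending over the remaining compact part, gives $\phi$.
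\end{proof}

\subsection{The total space}

\begin{prop}\label{prop:total}
If $\Gamma$ is as in Theorem \ref{thm:B}, then $V/\Gamma$ is diffeomorphic to the interior of a compact manifold.
\end{prop}

\begin{proof}
The kernel $\Gamma_0$ of $\Gamma\to\Gamma_W$ acts freely and properly on $E$. If $E$ has signature $(1,1)$, then $\Lin(\Gamma_0)$ is finite, because a nontrivial element of $\SO(1,1)^o$ does not have the eigenvalue $1$. So in all cases $\Gamma_0$ preserves a Euclidean metric on $E$.

By Bieberbach's theorem \cite[Chapter 3]{Wolf}, $\Gamma_0$ acts cocompactly on some affine subspace of $E$. This subspace is at finite Hausdorff distance from every orbit. So its direction $E_0$ is determined by $\Gamma_0$, and is therefore preserved by $\Gamma$. Let $e\mapsto\bar e$ be the projection to $\bar E=E/E_0$. The group $\Gamma_0$ acts isometrically on $\bar E$ with a fixed point. The preimage in $E$ of a compact subset of $\bar E$ has compact image in $E/\Gamma_0$.

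Let $\mathcal B$ be the set of pairs $(b,Q)$, where $b\in\bar E$ is fixed by $\Gamma_0$ and $Q$ is a $\Gamma_0$-invariant positive definite form on $\bar E$. This is a nonempty convex set on which $\Gamma_W=\Gamma/\Gamma_0$ acts affinely. Since $\Gamma_W$ acts properly on $W$, a partition of unity gives a smooth equivariant map
\[W\longrightarrow\mathcal B,\qquad x\longmapsto(b_x,Q_x).\]
With $\phi$ as in Lemma \ref{lem:base}, put
\[\rho(x,e)=\phi(x)+Q_x(\bar e-b_x).\]
This function is smooth and $\Gamma$-invariant, and it is proper on $V/\Gamma$.

At a critical point, differentiating in $e$ gives $\bar e=b_x$. The second term then has zero differential, so $d\phi(x)=0$. Hence the critical values of $\rho$ are bounded. For large $c$, the gradient flow identifies $V/\Gamma$ with the interior of $\{\rho\le c\}$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:A}}
If $q\le1$ or $p+q\le5$, tameness follows from Propositions \ref{prop:solv} and \ref{prop:total}.

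Suppose that $q\ge2$ and $p+q\ge6$. By \cite{Mar}, the free group $F_2$ acts freely and properly by isometries on $\R^{2,1}$, and hence also on $\R^{1,2}$. So $F_2\times F_2$ acts freely and properly on $\R^{4,2}$ and on $\R^{3,3}$. One of these spaces is an orthogonal summand of $\R^{p,q}$, and we let the group act trivially on its complement.

Let $\Gamma$ be the kernel of the homomorphism $F_2\times F_2\to\mathbb Z$ that sends the four standard generators to $1$. It is finitely generated but not finitely presented; this is the case of a $4$-cycle in \cite{BB}. So $\R^{p,q}/\Gamma$ is not tame.\qed

\end{document}
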